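\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathcal Z}
\newcommand{\Ho}{\mathcal H}
\newcommand{\tr}{\mathcal L}
\newcommand{\Hol}{\operatorname{H\ddot{o}l}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Card}{card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Entropy-continuity by positivity]{Entropy-continuity for interval maps with holes:\\ a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandtlow and Rugh proved that the topological entropy of a piecewise monotonic map depends continuously on a moving hole, and H\"older continuously wherever it is positive, with an exponent governed by the entropy itself. We give a short, self-contained proof that uses no spectral perturbation theorem. For two nearby holes we write down a single function whose sign decides, for both holes at once, whether the entropy lies below a given level.
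\end{abstract}

\maketitle

\section{Introduction and main result}

Cutting a hole in the domain of an interval map discards every orbit that enters it, and the topological entropy measures how many orbits remain. The doubling map $T(y)=2y \bmod 1$ shows what to expect when the hole is moved. With the hole $[3/4,1]$, the surviving binary expansions are built from the blocks $0$ and $10$, so the entropy is $\log\gamma$, where $\gamma=(1+\sqrt5)/2$. Passing to the hole $[3/4+\epsilon,1]$ with $\epsilon=2^{-n}$ admits the extra block $110^{n-2}$. The entropy becomes $-\log z$, where $z>0$ solves $z+z^2+z^n=1$. It therefore rises by an amount of order $\gamma^{-n}=\epsilon^{\log\gamma/\log 2}$: the H\"older exponent is the entropy divided by the rate of expansion.

Continuity with respect to the hole goes back to Urba\'nski \cite{U} for expanding circle maps and to Raith \cite{R} for piecewise monotonic maps. Carminati and Tiozzo \cite{CT} found the exact H\"older exponent for the maps $y\mapsto dy \bmod 1$ with a hole adjacent to the fixed point $0$. Related exponents occur for unimodal maps \cite{T,DM} and for core entropy \cite{K}. The general result for holes is due to Bandtlow and Rugh \cite{BR}. They establish a Lasota--Yorke inequality that is uniform in the hole, apply the Keller--Liverani perturbation theorem \cite{KL}, and refine that theorem to account for the order of a pole. We know of no other proof in this generality.

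In this article we replace these three steps by an elementary comparison of positive operators. We first recall the setting of \cite{BR}.

\begin{definition}
Let $\Zp$ be a finite family of disjoint open intervals in a compact interval $I$. A map $T:\bigcup\Zp\to I$ is a \emph{piecewise monotonic $C^1$-map} if on every $Z\in\Zp$ it is strictly monotonic and has a $C^1$ extension to the closure of $Z$.
\end{definition}

The \emph{cylinders of level $n$} are the non-empty sets $Z_0\cap T^{-1}Z_1\cap\dots\cap T^{-(n-1)}Z_{n-1}$ with $Z_i\in\Zp$. They are open intervals and form a finite family $\Zp_n$, which, as in \cite{BR}, is assumed non-empty for all $n$. With $m$ denoting Lebesgue measure, put
\[
 \Xi(T)=\limsup_{n\to\infty}\frac1n\max_{Z\in\Zp_n}\log\frac{\sup_Z|(T^n)'|}{m(T^nZ)}.
\]
Let $\Ho_N$ consist of the unions of at most $N$ closed subintervals of $I$, called \emph{holes}, and let $\dist(H,H')=m(H\triangle H')$. For a hole $H$, let $\Zp_n^H$ be defined like $\Zp_n$, with the sets $Z\setminus H$ in place of the intervals $Z\in\Zp$. The \emph{topological entropy} and the \emph{transfer operator} of $T$ with hole $H$ are
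\[
 h(H)=\lim_{n\to\infty}\frac1n\log^+\Card\Zp_n^H,
 \qquad
 (\tr_Hf)(y)=\sum_{y'\in T^{-1}(y)\setminus H}f(y'),
\]
where $\log^+=\max\{0,\log\}$. The operator acts on the space $BV(I)$ of functions of bounded variation. Finally, a real function $\psi$ is \emph{H\"older continuous at $t$} if $|\psi(s)-\psi(t)|=O(|s-t|^\alpha)$ as $s\to t$ for some $\alpha\in(0,1]$, and $\Hol(\psi,t)$ is the supremum of these $\alpha$.

The result to be proved is \cite[Theorem~1.2]{BR}.

\begin{theorem}[Bandtlow and Rugh]\label{thm:main}
Let $T$ be a piecewise monotonic $C^1$-map with $0<\Xi(T)<\infty$. Let $s\mapsto H_s$ be a Lipschitz map from a neighbourhood of $t\in\R$ into $\Ho_N$, for some $N$. Then $s\mapsto h(H_s)$ is continuous at $t$.

If $h(H_t)>0$, then $\exp h(H_t)$ is a pole of the resolvent of $\tr_{H_t}$, of order $p$ say, and $s\mapsto h(H_s)$ is H\"older continuous at $t$ with
\begin{equation}\label{eq:main}
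 \Hol(h(H_\cdot),t)\geq\frac{h(H_t)}{p\,\Xi(T)}.
\end{equation}
\end{theorem}

The idea is as follows. If $x>1$ and $(x-\tr_H)w$ is bounded below by a positive constant, then $h(H)<\log x$ exactly when $w\geq0$. So if one function $w$ has this property for two holes $H$ and $H'$, their entropies lie on the same side of $\log x$. We take
\[
 w=u+\|u\|_\infty\sum_{j=1}^{n-1}x^{-j}\tr^j\chi_{H\triangle H'},
 \qquad u=(x-\tr_H)^{-1}1,
\]
where $\tr$ is the transfer operator without a hole. A telescoping sum shows that $w$ works when $\dist(H,H')$ is less than the length of every cylinder of level $n$ and $\|u\|_\infty$ is small compared with $x^n$. Choosing $x$ just above and just below $\exp h(H)$ gives the theorem. The comparison involves only the supremum norm. Variation is needed only for the unperturbed operator, to show that the pole in the statement exists.

Several ingredients are classical, and we reprove them so that nothing has to be quoted. The sign criterion is a standard characterisation of non-singular $M$-matrices \cite[Chapter~6]{BP}. Half of it is the Collatz--Wielandt bound, which is applied to transfer operators in \cite{PS}, for instance. The counting of endpoints in Lemma~\ref{lem:entropy} comes from Hofbauer's work \cite{H} and is used for the same purpose in \cite{BK,BR}. Lemma~\ref{lem:mero} is known from \cite{HK,BK}. Cutting off a Neumann series after about $\log(1/\dist(H,H'))$ terms is also how the H\"older exponent arises in \cite{KL}. What we believe to be new is the use of one test function for both holes.

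Section~\ref{sec:setup} contains three preliminary lemmas. Section~\ref{sec:sign} gives the comparison argument, and Section~\ref{sec:holder} deduces Theorem~\ref{thm:main}. The last two sections are not needed for that proof. In Section~\ref{sec:pressure} the same argument yields the more general theorem of \cite{BR} on the pressure. In Section~\ref{sec:ex} we prove that the factor $p$ in \eqref{eq:main} is necessary, for which \cite{BR} gave numerical evidence.

\section{Setup}\label{sec:setup}

All functions on $I$ considered below belong to $BV(I)$. Two functions of bounded variation that agree almost everywhere differ only on a countable set, and countable sets are disregarded in identities, inequalities, suprema and variations. We write $\|f\|$ for the supremum norm, $\var_Jf$ for the variation on an interval $J$, and $\|f\|_{BV}$ for the variation on $\R$ of $f$ extended by zero. The last is equivalent to the usual norm $\var_If+\|f\|_{L^1}$, and $\|f\|\leq\|f\|_{BV}$.

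An operator $A$ on $BV(I)$ is \emph{positive} if $f\geq0$ implies $Af\geq0$, and $A\leq G$ means that $G-A$ is positive. For positive $A$ we put
\[
 r(A)=\limsup_{n\to\infty}\|A^n1\|^{1/n}.
\]
Let $\tr=\tr_\emptyset$, so that $0\leq\tr_H\leq\tr$ for every hole $H$. With $g=\chi_{I\setminus H}$ we have
\begin{equation}\label{eq:gn}
 \tr_H^nf=\tr^n(g_nf),\qquad\text{where } g_n=\prod_{k=0}^{n-1}g\circ T^k\ \text{ on }\textstyle\bigcup\Zp_n
\end{equation}
and $g_n=0$ elsewhere. We abbreviate $\lambda(H)=\exp h(H)$.

\begin{lemma}\label{lem:entropy}
For every hole $H$ we have $\lambda(H)=\max\{1,r(\tr_H)\}$.
\end{lemma}

\begin{proof}
Let $V$ be the finite set of endpoints of the intervals $TJ$, where $J$ runs over the components of the sets $Z\setminus H$ with $Z\in\Zp$. Each endpoint of an interval $T((a,b)\cap J)$ lies in $V$ or equals $T(a)$ or $T(b)$. By induction, for $Y\in\Zp_n^H$ the set $T^nY$ is a non-empty finite union of open intervals with endpoints in $V\cup TV\cup\dots\cup T^{n-1}V$, where $T$ is applied wherever it is defined. This finite set has at most $n\Card V$ gaps between consecutive points, and each $T^nY$ contains one of them. Since $\tr_H^n1=\sum_{Y\in\Zp_n^H}\chi_{T^nY}$, the pigeonhole principle gives
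\[
 \|\tr_H^n1\|\leq\Card\Zp_n^H\leq n\,(\Card V)\,\|\tr_H^n1\|.
\]
Now take $n$-th roots.
\end{proof}

\begin{lemma}\label{lem:mero}
For $H\in\Ho_N$ the operator $\tr_H$ is bounded on $BV(I)$, and its resolvent is meromorphic in $|z|>1$.
\end{lemma}

\begin{proof}
For $Z\in\Zp_n$, the function $\tr^n(f\chi_Z)$ arises from $f|_Z$ by a monotonic change of variable and extension by zero. Hence
\[
 \|\tr^n(f\chi_Z)\|_{BV}\leq\var_Zf+2\sup\nolimits_Z|f|,
\]
which shows that $\tr$ and $\tr_H$ are bounded.

Let $\Pi f$ equal the mean of $f$ on each $Z\in\Zp_n$ and vanish elsewhere. Write $\tr_H^n=F+K$, where $F=\tr_H^n\Pi$ has finite-dimensional range $W$. Apply the last inequality to $g_n(f-\Pi f)$, use $\sup_Z|f-\Pi f|\leq\var_Zf$, and sum over $Z$. This shows that the norm of $K$ on $BV(I)$ is at most
\begin{equation}\label{eq:bn}
 b_n=3\|g_n\|+\max_{Z\in\Zp_n}\var_Zg_n.
\end{equation}
Here $b_n\leq3+2Nn$, since each of the $n$ factors of $g_n$ is bounded by $1$ and has variation at most $2N$ on $Z$.

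For $|z|^n>b_n$ we have $z^n-\tr_H^n=(1-F_z)(z^n-K)$, where $F_z=F(z^n-K)^{-1}$ is holomorphic in $z$, has range in $W$, and tends to $0$ as $z\to\infty$. By Cramer's rule, $(1-F_z)|_W$ has a meromorphic inverse $Q_z$, and then $1+Q_zF_z$ inverts $1-F_z$. Thus
\[
 (z-\tr_H)^{-1}=(z^{n-1}+z^{n-2}\tr_H+\dots+\tr_H^{n-1})(z^n-\tr_H^n)^{-1}
\]
is meromorphic in $|z|>b_n^{1/n}$. Let $n\to\infty$.
\end{proof}

The geometry of $T$ enters only through the length of the shortest cylinder,
\[
 \ell_n=\min_{Z\in\Zp_n}m(Z)>0.
\]

\begin{lemma}\label{lem:small}
If $H,H'\in\Ho_N$ and $\dist(H,H')<\ell_n$, then $\|\tr^n\chi_{H\triangle H'}\|\leq8N$.
\end{lemma}

\begin{proof}
The set $H\triangle H'$ is a union of at most $4N$ intervals. Each is too short to contain a cylinder of level $n$, so it meets at most two of them. A point has at most one preimage under $T^n$ in each cylinder.
\end{proof}

\section{A sign test and its consequences}\label{sec:sign}

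The following lemma reads off the position of $r(A)$ from the sign of a test function.

\begin{lemma}\label{lem:sign}
Let $A$ be positive, let $x>0$, and let $w$ be a real function with $(x-A)w\geq c$ for some constant $c>0$. Then $r(A)<x$ if and only if $w\geq0$.
\end{lemma}

\begin{proof}
If $w\geq0$, then $xw\geq c$ and $Aw\leq xw-c\leq\theta w$, where $\theta=x-c/\|w\|\in[0,x)$. Hence $A^n1\leq(x/c)A^nw\leq(x/c)\theta^nw$, and so $r(A)\leq\theta<x$.

Conversely, iterating $w\geq x^{-1}Aw$ gives
\[
 w\geq x^{-n}A^nw\geq-\|w\|\,x^{-n}\|A^n1\|.
\]
If $r(A)<x$, the right-hand side tends to $0$.
\end{proof}

The next proposition is the main step. It produces one test function that serves two operators.

\begin{proposition}\label{prop:compare}
Let $0\leq A,A'\leq G$ and $x>0$. Suppose that a real function $u$ and a function $\phi\geq0$ satisfy
\[
 (x-A)u\geq1-\phi,\qquad(x-A')u\geq1-\phi,\qquad\|G^k\phi\|<x^k
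\]
for some $k\geq1$. Then $r(A)<x$ if and only if $r(A')<x$.
\end{proposition}

\begin{proof}
Put $v=\sum_{j=0}^{k-1}x^{-j-1}G^j\phi$. As $v\geq0$ and $A\leq G$, we have
\[
 (x-A)v\geq(x-G)v=\phi-x^{-k}G^k\phi.
\]
Therefore
\[
 (x-A)(u+v)\geq1-x^{-k}\|G^k\phi\|>0,
\]
and the same holds for $A'$. By Lemma~\ref{lem:sign}, each of the two inequalities in the conclusion is equivalent to $u+v\geq0$.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $H,H'\in\Ho_N$, let $x>1$ lie in the resolvent set of $\tr_H$, and put $u_x=(x-\tr_H)^{-1}1$. If for some $n\geq2$
\begin{equation}\label{eq:cond}
 8N\|u_x\|<x^{n-1}
\end{equation}
and $\dist(H,H')<\ell_n$, then $\lambda(H')<x$ if and only if $\lambda(H)<x$.
\end{corollary}

\begin{proof}
The function $u_x$ is real, because $\tr_H$ commutes with complex conjugation. Put $\phi=\|u_x\|\,\tr\chi_{H\triangle H'}$. Then $(x-\tr_H)u_x=1$ and $|\tr_{H'}u_x-\tr_Hu_x|\leq\phi$, while $\|\tr^{n-1}\phi\|<x^{n-1}$ by Lemma~\ref{lem:small} and \eqref{eq:cond}. So Proposition~\ref{prop:compare} applies with $A=\tr_H$, $A'=\tr_{H'}$ and $G=\tr$. Since $x>1$, Lemma~\ref{lem:entropy} allows us to replace $r$ by $\lambda$ in its conclusion.
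\end{proof}

\section{Local H\"older continuity of the entropy}\label{sec:holder}

It remains to choose $x$. The outcome is a statement that requires no hypothesis on $\Xi(T)$.

\begin{theorem}\label{thm:quant}
Let $T$ be a piecewise monotonic $C^1$-map, let $H\in\Ho_N$, and put $\lambda=\lambda(H)$.
\begin{itemize}
\item[(a)] The function $h$ on $\Ho_N$ is continuous at $H$.
\item[(b)] If $\lambda>1$, then $\lambda$ is a pole of the resolvent of $\tr_H$. If $p$ is its order, there are $C$ and $n_0$ such that
\[
 |h(H')-h(H)|\leq C\lambda^{-n/p}
\]
whenever $n\geq n_0$, $H'\in\Ho_N$ and $\dist(H,H')<\ell_n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Any fixed $x>1$ in the resolvent set of $\tr_H$ satisfies \eqref{eq:cond} for large $n$. So for all $H'$ close enough to $H$ we have $\lambda(H')<x$ if $\lambda<x$, and $\lambda(H')\geq x$ if $\lambda\geq x$. By Lemma~\ref{lem:mero} such $x$ are dense in $(1,\infty)$. Since $\lambda(H')\geq1$ always, it follows that $\lambda(H')\to\lambda$ as $\dist(H,H')\to0$.

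(b) By Lemma~\ref{lem:entropy}, $r(\tr_H)=\lambda$. Suppose that $\lambda$ lies in the resolvent set. Then $u_x\to u_\lambda$ uniformly as $x\downarrow\lambda$. Lemma~\ref{lem:sign} gives $u_x\geq0$ for $x>\lambda$, so $u_\lambda\geq0$, and the same lemma then gives $r(\tr_H)<\lambda$, a contradiction. Thus $\lambda$ is a pole by Lemma~\ref{lem:mero}. Consequently there is $C_0$ with
\[
 \|u_x\|\leq C_0|x-\lambda|^{-p}\quad\text{for all real $x\neq\lambda$ near $\lambda$}.
\]
Choose $C>0$ with $8NC_0C^{-p}<1/\lambda$, and let $x_\pm=\lambda\pm C\lambda^{-n/p}$. For large $n$ we have $x_\pm>1$ and
\[
 \lambda^{-n}\,8N\|u_{x_\pm}\|\leq8NC_0C^{-p}<1/\lambda,
\]
whereas $\lambda^{-n}x_\pm^{n-1}\to1/\lambda$ as $n\to\infty$. Hence both $x_+$ and $x_-$ satisfy \eqref{eq:cond} for all $n$ beyond some $n_0$. If $\dist(H,H')<\ell_n$, Corollary~\ref{cor:compare} gives $x_-\leq\lambda(H')<x_+$. The claim follows because $\log$ is $1$-Lipschitz on $[1,\infty)$.
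\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Continuity and the existence of the pole are contained in Theorem~\ref{thm:quant}. Suppose that $h(H_t)>0$, and fix $\xi>\Xi(T)$. Since $m(T^nZ)\leq m(Z)\sup_Z|(T^n)'|$ for $Z\in\Zp_n$, we have $\ell_n>e^{-n\xi}$ for all large $n$. In particular $\Card\Zp_n\leq m(I)e^{n\xi}$ for these $n$, so $\alpha=h(H_t)/(p\xi)$ lies in $(0,1]$.

Let $\kappa>0$ be a Lipschitz constant of $s\mapsto H_s$. For $s\neq t$ close to $t$, choose $n$ with
\[
 e^{-(n+1)\xi}<\kappa|s-t|\leq e^{-n\xi}.
\]
Then $n$ is large and $\dist(H_s,H_t)<\ell_n$, so Theorem~\ref{thm:quant}(b) yields
\[
 |h(H_s)-h(H_t)|\leq Ce^{-n\xi\alpha}\leq C(e^\xi\kappa)^\alpha|s-t|^\alpha.
\]
Letting $\xi\downarrow\Xi(T)$ proves \eqref{eq:main}.
\end{proof}

\section{Application: regularity of the pressure}\label{sec:pressure}

In \cite[Section~4]{BR}, Theorem~\ref{thm:main} is derived from a result on general weights. That result also follows from Proposition~\ref{prop:compare}. A \emph{weight} is a non-negative $g\in BV(I)$; weights given on $\bigcup\Zp$ are extended by zero. Put $\tr_gf=\tr(gf)$ and define $g_n$ as in \eqref{eq:gn}. The \emph{pressure} is $P(g)=\log\rho(\tr_g)$, where $\rho$ is the spectral radius on $BV(I)$.

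\begin{theorem}[Bandtlow and Rugh]\label{thm:pressure}
Let $T$ be as in Theorem~\ref{thm:main}, let $\Theta\in\R$, and let $(g_s)$ be weights with $\|g_s-g_t\|_{L^1}\to0$ as $s\to t$. Suppose that for every $\beta>e^\Theta$ the quantities $\var_Ig_s$ and $\sup_n\beta^{-n}\|g_{s,n}\|$ are bounded for $s$ in a neighbourhood of $t$. Then $s\mapsto\max\{P(g_s),\Theta\}$ is continuous at $t$.

If $P(g_t)>\Theta$, then $\exp P(g_t)$ is a pole of the resolvent of $\tr_{g_t}$, of order $p$ say, and for $0<\eta<(P(g_t)-\Theta)/\Xi(T)$ we have
\[
 |P(g_s)-P(g_t)|=O\bigl(\|g_s-g_t\|_{L^1}^{\eta/p}\bigr)\quad\text{as }s\to t.
\]
\end{theorem}

\begin{proof}
Fix $\beta>e^\Theta$ and divide all weights by $\beta$. This lowers the pressure by $\log\beta$ and preserves the order of poles. There is then $M\geq1$ with $\var_Ig_s\leq M$ and $\|g_{s,n}\|\leq M$ for all $n$ and all $s$ near $t$. Write $\tr_s=\tr_{g_s}$ and $\lambda_s=\max\{1,\rho(\tr_s)\}$.

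Telescoping the product $g_{s,n}$ gives $\var_Zg_{s,n}\leq nM^3$ for $Z\in\Zp_n$. Thus $b_n=O(n)$ in \eqref{eq:bn}, and the proof of Lemma~\ref{lem:mero} shows that the resolvent of $\tr_s$ is meromorphic in $|z|>1$. A pole is an eigenvalue with a bounded eigenfunction, so its modulus is at most $r(\tr_s)$. Since also $r(\tr_s)\leq\rho(\tr_s)$, we obtain $\lambda_s=\max\{1,r(\tr_s)\}$, which replaces Lemma~\ref{lem:entropy}.

Let $d=|g_s-g_t|$ and suppose that $\|d\|_{L^1}<\ell_n$, with $n\geq2$. In place of Lemma~\ref{lem:small} we have
\[
 \|\tr^nd\|\leq\sum_{Z\in\Zp_n}\sup\nolimits_Zd\leq\var_Id+\|d\|_{L^1}/\ell_n\leq3M.
\]
For $x>1$ in the resolvent set of $\tr_t$, put $u_x=(x-\tr_t)^{-1}1$, $\phi=\|u_x\|\,\tr d$ and $A=\tr_{\min\{g_s,g_t\}}$. Then $(x-B)u_x\geq1-\phi$ for each $B\in\{A,\tr_s,\tr_t\}$. For $G\in\{\tr_s,\tr_t\}$ we have $A\leq G$ and
\[
 \|G^{n-1}\phi\|\leq M\|u_x\|\,\|\tr^nd\|\leq3M^2\|u_x\|.
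\]
If $3M^2\|u_x\|<x^{n-1}$, we may apply Proposition~\ref{prop:compare} with $A'=G=\tr_s$ and again with $A'=G=\tr_t$. This gives
\[
 \lambda_s<x\iff r(A)<x\iff\lambda_t<x,
\]
which is Corollary~\ref{cor:compare} with $3M^2$ in place of $8N$.

The proof of Theorem~\ref{thm:quant} now applies unchanged. It shows that $\lambda_s\to\lambda_t$ as $s\to t$. If $\lambda_t>1$, it also shows that $\lambda_t$ is a pole and that $|\lambda_s-\lambda_t|\leq C\lambda_t^{-n/p}$ whenever $n\geq n_0$ and $\|d\|_{L^1}<\ell_n$.

We return to the original weights. We have shown that $\max\{P(g_s),\log\beta\}$ is continuous at $t$. If $P(g_t)>\log\beta$, then choosing $n$ as in the proof of Theorem~\ref{thm:main} gives the stated estimate with $\eta=(P(g_t)-\log\beta)/\xi$, for any $\xi>\Xi(T)$. Both assertions follow because $\beta$ and $\xi$ may be taken arbitrarily close to $e^\Theta$ and $\Xi(T)$.
\end{proof}

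\section{Examples}\label{sec:ex}

In this section $T$ is the doubling map with $\Zp=\{(0,1/2),(1/2,1)\}$. Here $\ell_n=2^{-n}$ and $\Xi(T)=\log2$.

\subsection{The limiting exponent}
Since $\ell_n$ is known exactly, Theorem~\ref{thm:quant}(b) loses nothing in the exponent. For every $H\in\Ho_N$ with $h(H)>0$ and all $H'\in\Ho_N$ near $H$, it gives
\[
 |h(H')-h(H)|\leq C\dist(H,H')^{h(H)/(p\log2)}.
\]
For the holes $[a,1]$ with $1/2<a<1$ one has $p=1$ by \cite[Section~6.1]{BR}, and we recover an estimate from the proof of \cite[Theorem~1]{CT}.

\subsection{The factor $p$ is necessary}
Let $H_s=[3/4+s,5/6]$ for $|s|<1/12$. The hole $H_0$ is the one for which \cite[Section~6.2]{BR} finds $p=2$. An irrational point lies in $H_0$ exactly when its binary expansion starts with $11(01)^k00$ for some $k\geq0$. A word avoids these patterns exactly when no $00$ occurs after a $11$. Such a word consists of a word without $11$ followed by a word without $00$, and all expansions without $11$ survive. Hence $h(H_0)=\log\gamma$.

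Now let $s=2^{-n-2}$ with $n\geq2$, which removes from the hole the points starting with $110^n$. Consider the words
\[
 a\,11\,b\,11\,0^n,
\]
where $a$ is built from the blocks $0$ and $10$, and $b$ from the blocks $1$ and $10$. In a concatenation of such words, the first $00$ after any $11$ is the start of a string $0^n$ directly preceded by $11$. So every irrational point whose expansion is such a concatenation survives the hole $H_s$. The concatenation can be decoded uniquely, since $a$ ends at the first $11$ and the string $0^n$ starts at the next $00$.

Counted by length, these words have generating function $z^{n+4}/(1-z-z^2)^2$. Therefore $h(H_s)\geq-\log z_n$, where $z_n\in(0,1/\gamma)$ solves
\[
 z_n^{(n+4)/2}=1-z_n-z_n^2=(\gamma^{-1}-z_n)(\gamma+z_n).
\]
This equation first gives $\gamma^{-1}-z_n\leq\gamma^{-n/2}$. Hence $(\gamma z_n)^n\to1$, and the equation then gives $\gamma^{-1}-z_n\geq c\gamma^{-n/2}$ with $c>0$ independent of $n$. Consequently, for some $c'>0$,
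\[
 h(H_s)-h(H_0)\geq1-\gamma z_n\geq c'\,s^{\log\gamma/(2\log2)}.
\]
Thus $\Hol(h(H_\cdot),0)\leq h(H_0)/(2\,\Xi(T))$. The bound \eqref{eq:main} would be false for this family without the factor $p$, and with $p=2$ it is an equality.

\begin{thebibliography}{99}

\bibitem{BK} V.~Baladi and G.~Keller, \emph{Zeta functions and transfer operators for piecewise monotone transformations}, Comm. Math. Phys. \textbf{127} (1990), 459--477.

\bibitem{BR} O.~F.~Bandtlow and H.~H.~Rugh, \emph{Entropy-continuity for interval maps with holes}, Ergodic Theory Dynam. Systems \textbf{38} (2018). Numbering refers to arXiv:1510.06043, version dated July 2016.

\bibitem{BP} A.~Berman and R.~J.~Plemmons, \emph{Nonnegative Matrices in the Mathematical Sciences}, SIAM, Philadelphia, 1994.

\bibitem{CT} C.~Carminati and G.~Tiozzo, \emph{The local H\"older exponent for the dimension of invariant subsets of the circle}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1410.5761.

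\bibitem{DM} N.~Dobbs and N.~Mihalache, \emph{Diabolical entropy}, arXiv:1610.02563.

\bibitem{H} F.~Hofbauer, \emph{Piecewise invertible dynamical systems}, Probab. Theory Related Fields \textbf{72} (1986), 359--386.

\bibitem{HK} F.~Hofbauer and G.~Keller, \emph{Ergodic properties of invariant measures for piecewise monotonic transformations}, Math. Z. \textbf{180} (1982), 119--140.

\bibitem{KL} G.~Keller and C.~Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.

\bibitem{K} J.~Kewarth, \emph{The local H\"older exponent of core entropy}, arXiv:2611.36712.

\bibitem{PS} M.~Pollicott and J.~Slipantschuk, \emph{Effective estimates of ergodic quantities illustrated on the Bolyai--R\'enyi map}, arXiv:2308.04293.

\bibitem{R} P.~Raith, \emph{Continuity of the Hausdorff dimension for invariant subsets of interval maps}, Acta Math. Univ. Comenianae \textbf{63} (1994), 39--53.

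\bibitem{T} G.~Tiozzo, \emph{The local H\"older exponent for the entropy of real unimodal maps}, arXiv:1707.01575.

\bibitem{U} M.~Urba\'nski, \emph{On Hausdorff dimension of invariant sets for expanding maps of a circle}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 295--309.

\end{thebibliography}

\end{document}
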